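\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title{Codegree Tur\'an densities of even zycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang recently proved that the $3$-uniform zycle $Z_\ell$ has codegree
Tur\'an density at most $1/3$ for every even $\ell\ge8$, and exactly
$1/3$ if in addition $3\nmid\ell$. We give a short proof of this
theorem. It uses one random sample and a greedy procedure, and it
needs no structural analysis of the host hypergraph.
\end{abstract}

\section{Introduction}\label{sec:introduction}

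Let $H$ be a $3$-uniform hypergraph, or \emph{$3$-graph}. The
\emph{neighbourhood} $N_H(P)$ of a pair $P$ of vertices is the set of
vertices that form an edge with $P$, and the \emph{minimum codegree}
$\delta_2(H)$ is the smallest size of such a neighbourhood. Given a
family $\mathcal F$ of $3$-graphs, write
$\operatorname{ex}_2(n,\mathcal F)$ for the largest value of
$\delta_2(H)$ among $n$-vertex $3$-graphs $H$ that contain no member
of $\mathcal F$. Mubayi and Zhao~\cite{MZ} showed that the limit
\[
\gamma(\mathcal F)=\lim_{n\to\infty}
\frac{\operatorname{ex}_2(n,\mathcal F)}{n}
\]
exists. It is called the \emph{codegree Tur\'an density} of
$\mathcal F$, and we abbreviate $\gamma(\{F\})$ to $\gamma(F)$.

Few nonzero values of $\gamma(F)$ are known. They include $1/2$ for
the Fano plane~\cite{MubayiFano}, $1/4$ for the tetrahedron with one
edge removed~\cite{FPVV}, and $1/3$ for long tight cycles whose length
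is not a multiple of three~\cite{PSS}. For the tetrahedron $K_4^{(3)}$
itself, Czygrinow and Nagle~\cite{CN} conjectured the value $1/2$.

The tetrahedron is the case $\ell=2$ of the following family. For
$\ell\ge2$, the \emph{zycle} $Z_\ell$ consists of $\ell$ disjoint
pairs $\{x_i,y_i\}$, indexed by $i\in\mathbb Z_\ell$, and the $2\ell$
edges $\{x_i,y_i,x_{i+1}\}$ and $\{x_i,y_i,y_{i+1}\}$. DeBiasio and
Jiang~\cite{DJ} studied these $3$-graphs under the name \emph{rings}.
Piga and Sch\"ulke~\cite{PS} used them to show that codegree Tur\'an
densities can be positive and arbitrarily small. They also obtained
the upper bound $\gamma(Z_\ell)\le1/2$ for $\ell\ge3$ and the lower
bound $\gamma(Z_\ell)\ge1/3$ for $3\nmid\ell$. Wang~\cite{Wang} then
proved that this lower bound is tight for even $\ell\ge8$, and
in~\cite{WangTuran} he treated the ordinary Tur\'an density. Our
purpose is to give a short proof of his codegree theorem.

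\begin{theorem}[Wang~\cite{Wang}]\label{thm:main}
If $\ell\ge8$ is even, then $\gamma(Z_\ell)\le1/3$. If moreover
$3\nmid\ell$, then $\gamma(Z_\ell)=1/3$.
\end{theorem}

\paragraph{Our approach.}
As in~\cite{PS,Wang}, we look for closed walks in a digraph whose
vertices are the pairs of vertices of $H$. Wang chooses random pairs
and merges them greedily through common out-neighbours, obtaining at
most two pairs that together can be reached from everywhere in five
steps. We borrow both of these devices. Most of his proof is then
spent on the case in which the walks leaving the two pairs stay apart.
That case requires a lemma on crossing arcs, a structural analysis of
three layers of out-neighbours, and a weighted covering lemma applied
to a second digraph.

Two observations make all of this unnecessary. First, the two pairs
need not be merged: if each returns to one of the two in $k$ steps,
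then there is already a closed walk of length $2k$. Second, the return
can be made in four steps instead of five. For this we take a large
random sample and merge only nine tenths of it, which is enough
because almost every pair sends arcs to at least a tenth of the sample.

Section~\ref{sec:auxiliary} contains three elementary lemmas, which
are combined in Section~\ref{sec:walks} to find the closed walks.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, where we
use our only external tool, codegree supersaturation.
Section~\ref{sec:conclusion} gives a further application and an open
problem.

\section{Auxiliary results on sets and digraphs}\label{sec:auxiliary}

All walks are directed, and they may visit a vertex or an arc more
than once. Members of a multiset are counted with multiplicity. We
begin with the source of the even lengths.

\begin{lemma}\label{lem:two}
Let $T$ be a set of one or two vertices of a digraph. If every vertex
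of $T$ starts a walk of length $k$ that ends in $T$, then there is a
closed walk of length $2k$.
\end{lemma}

\begin{proof}
If one of these walks is closed, traverse it twice. Otherwise
$T=\{u,v\}$, one walk goes from $u$ to $v$, and the other goes from
$v$ to $u$. Concatenate them.
\end{proof}

The next lemma will supply common out-neighbours.

\begin{lemma}\label{lem:sets}
Let $\alpha,\varepsilon>0$ and $r\ge1$, and let $A_1,\ldots,A_r$ be
subsets of an $n$-element set, each of size at least
$(\alpha+\varepsilon)n$. Then there is $I\subseteq[r]$ with
$|I|>\alpha r$ and
$\bigl|\bigcap_{i\in I}A_i\bigr|\ge\varepsilon n/2^r$.
\end{lemma}

\begin{proof}
Let $I(v)=\{i:v\in A_i\}$ and $W=\{v:|I(v)|>\alpha r\}$. Then
\[
(\alpha+\varepsilon)rn\le\sum_v|I(v)|\le\alpha rn+r|W|,
\]
so $|W|\ge\varepsilon n$. As $I(v)$ takes at most $2^r$ values, at
least $\varepsilon n/2^r$ elements of $W$ share the same value $I$.
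\end{proof}

The last lemma provides the sample.

\begin{lemma}\label{lem:sample}
Let $0<q<p$ and $m\ge1$, and let $D$ be a digraph with $N$ vertices
and minimum outdegree at least $pN$. Then there is a multiset $S$ of
$m$ vertices such that at most $N/(4(p-q)^2m)$ vertices of $D$ have
fewer than $qm$ out-neighbours in $S$.
\end{lemma}

\begin{proof}
Choose the members of $S$ uniformly and independently. The number of
out-neighbours in $S$ of a fixed vertex is binomial, with mean at
least $pm$ and variance at most $m/4$. By Chebyshev's inequality, it
is less than $qm$ with probability at most $1/(4(p-q)^2m)$. The lemma
follows by linearity of expectation.
\end{proof}

\section{Closed walks in pair digraphs}\label{sec:walks}

The vertices of the \emph{pair digraph} $D(H)$ are the pairs of
vertices of the $3$-graph $H$, and $P\to Q$ is an arc when
$Q\subseteq N_H(P)$. For sets $X$ and $Y$ of pairs, we write
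$X\Rightarrow Y$ if every member of $X$ has an out-neighbour in $Y$.

\begin{theorem}\label{thm:walks}
Let $0<\varepsilon<1$ and let $n$ be sufficiently large in terms of
$\varepsilon$. If $H$ is an $n$-vertex $3$-graph with
$\delta_2(H)\ge(1/3+\varepsilon)n$, then $D(H)$ has a closed walk of
length $2k$ for every $k\ge4$.
\end{theorem}

\begin{proof}
Let $m=\lceil10^6/\varepsilon^2\rceil$ and assume
$n\ge2^{m+1}/\varepsilon$. Every outdegree in $D(H)$ is at least
$\binom{\delta_2(H)}2\ge\frac19\binom n2$. Let $S$ be the multiset of
$m$ pairs given by Lemma~\ref{lem:sample} with $p=1/9$ and $q=1/10$.
Call a pair \emph{good} if it has at least $m/10$ out-neighbours in
$S$. At most $\frac{2025}{m}\binom n2<\varepsilon^2n^2/256$ pairs are
not good, while any set of at least $\varepsilon n/8$ vertices spans
at least $\varepsilon^2n^2/256$ pairs. So every such set contains a
good pair.

Applying Lemma~\ref{lem:sets} with $\alpha=1/3$ to neighbourhoods of
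pairs, and using $\varepsilon n/2^m\ge2$, we obtain the following.
\begin{itemize}
\item[$(*)$] In any multiset of $r$ pairs, where $1\le r\le m$, more
than $r/3$ members have a common out-neighbour. If $r\le3$, this
out-neighbour can be chosen to be good.
\end{itemize}
A \emph{round} consists of choosing such an out-neighbour and deleting
the members that send an arc to it. It leaves fewer than two thirds of
the members. We perform rounds in three stages, stopping a stage early
if nothing is left.

First, perform six rounds on $S$. Let $T_1$ be the set of at most six
chosen pairs and let $S'$ be the set of deleted pairs, so that
$S'\Rightarrow T_1$. At most $(2/3)^6m<m/10$ members of $S$ remain.
Hence \emph{every good pair has an out-neighbour in $S'$}.

Next, perform rounds on $T_1$. They leave at most $3$, then at most
$1$, and then $0$ members. Thus $T_1\Rightarrow T_2$ for a set $T_2$
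of at most three pairs.

Finally, two rounds exhaust any set of at most three pairs, and both
chosen pairs can be taken good. Doing this $k-3\ge1$ times gives
nonempty sets $T_3,\ldots,T_{k-1}$, each consisting of at most two
good pairs, with $T_2\Rightarrow T_3\Rightarrow\cdots\Rightarrow
T_{k-1}$.

Since the pairs in $T_{k-1}$ are good, we have
\[
T_{k-1}\Rightarrow S'\Rightarrow T_1\Rightarrow T_2\Rightarrow\cdots
\Rightarrow T_{k-1}.
\]
This chain has $k$ arrows, so Lemma~\ref{lem:two} with $T=T_{k-1}$
gives a closed walk of length $2k$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

What remains is standard, and we proceed as in~\cite{PS,Wang}. A
\emph{homomorphism} between $3$-graphs is a map of the vertex sets
under which the image of every edge is an edge. The \emph{blow-up}
$F(t)$ arises from $F$ by replacing each vertex with $t$ copies and
each edge with the $t^3$ corresponding triples. We use codegree
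supersaturation, which goes back to Mubayi and Zhao~\cite{MZ}, in the
following form.

\begin{proposition}[{\cite[Proposition~2.4]{PS}}]\label{prop:super}
Fix a finite nonempty family $\mathcal F$ of $3$-graphs, an integer
$t\ge1$ and $\varepsilon>0$. If $n$ is sufficiently large and $H$ is
an $n$-vertex $3$-graph with
$\delta_2(H)\ge(\gamma(\mathcal F)+\varepsilon)n$, then $H$ contains
$F(t)$ for some $F\in\mathcal F$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell\ge8$ be even, and let $\mathcal F$ be the finite family of
$3$-graphs on at most $2\ell$ vertices that admit a homomorphism from
$Z_\ell$. Given a closed walk $P_0\to\cdots\to P_{\ell-1}\to P_0$ in
$D(H)$, sending $x_i$ and $y_i$ to the two vertices of $P_i$ defines a
homomorphism from $Z_\ell$ to $H$, and so $H$ contains a member of
$\mathcal F$. Theorem~\ref{thm:walks} therefore gives
$\gamma(\mathcal F)\le1/3$. Since $Z_\ell\subseteq F(2\ell)$ for every
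$F\in\mathcal F$, Proposition~\ref{prop:super} yields
$\gamma(Z_\ell)\le1/3$.

The lower bound comes from the construction
in~\cite[Section~4]{PS}. Split $n$ vertices as evenly as possible into
parts $V_i$, $i\in\mathbb Z_3$, and let the edges of $H$ be the
triples that have, for some $i$, two vertices in $V_i$ and one in
$V_{i+1}$. A pair inside $V_i$ has neighbourhood $V_{i+1}$, and a pair
$\{u,v\}$ with $u\in V_i$ and $v\in V_{i+1}$ has neighbourhood
$V_i\setminus\{u\}$. Hence $\delta_2(H)\ge\lfloor n/3\rfloor-1$. In a
copy of $Z_\ell$, each pair $\{x_j,y_j\}$ lies in the neighbourhood of
the preceding pair, and thus inside one part. The index of this part
increases by one at each step, which forces $3\mid\ell$. So
$\gamma(Z_\ell)\ge1/3$ when $3\nmid\ell$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

On the way to Theorem~\ref{thm:main}, Wang~\cite[Theorem~4.1]{Wang}
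finds the closed walks under the weaker hypothesis
$\delta_2(H)>n/3+C_0$, where $C_0$ is an absolute constant. Our
Theorem~\ref{thm:walks} does not recover this error term, which has no
effect on the density.

Wang also asks for $\gamma(Z_\ell)$ when $\ell$ is an even multiple of
three. A change of constants in our argument answers this for
infinitely many lengths.

\begin{proposition}\label{prop:quarter}
If $\ell\ge30$ and $6\mid\ell$, then $\gamma(Z_\ell)\le1/4$, with
equality when $4\nmid\ell$.
\end{proposition}

\begin{proof}
Write $\ell=6k$ with $k\ge5$, and suppose
$\delta_2(H)\ge(1/4+\varepsilon)n$. Follow the proof of
Theorem~\ref{thm:walks} with $\alpha=1/4$, $p=1/16$, $q=1/17$ and
$m=\lceil10^8/\varepsilon^2\rceil$, calling a pair good if it has at
least $m/17$ out-neighbours in $S$. Fewer than $\varepsilon^2n^2/1024$
pairs are not good, so any $\varepsilon n/16$ vertices span a good
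pair. A round now leaves fewer than three quarters of the members, and
it can choose a good pair whenever $r\le4$.

As $(3/4)^{10}<1/17$, ten rounds on $S$ suffice, and $|T_1|\le10$.
Starting from $10$, $6$ or $4$ members, the numbers left by successive
rounds are at most
\[
7,5,3,2,1,0,\qquad 4,2,1,0,\qquad\text{or}\qquad 2,1,0,
\]
respectively. Hence we may take $|T_2|\le6$ and $|T_3|\le4$, and each
of $T_4,\ldots,T_{k-1}$ to consist of at most three good pairs. The
walks of length $k$ from $T_{k-1}$ to itself define a map on at most
three points, and this map has a cycle of length $1$, $2$ or $3$. So
$D(H)$ has a closed walk of length $6k$, and $\gamma(Z_\ell)\le1/4$
follows as in Section~\ref{sec:proof}.

For the lower bound (compare the bound $\gamma(Z_6)\ge1/4$
of~\cite[Section~4]{PS}), take four nearly equal parts labelled
$0,1,2,3$ and all triples of the types $001$, $112$, $223$, $330$,
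$012$ and $013$. The minimum codegree is at least
$\lfloor n/4\rfloor-1$. A pair inside part $i$ sends arcs only to
pairs inside part $i+1$, modulo $4$. Arcs between pairs meeting two
parts occur only from type $12$ to $01$, from $01$ to $02$, $03$ or
$23$, and from $03$ to $13$, so they form no cycle. Every closed walk
therefore has length divisible by four.
\end{proof}

The cases $\ell=4$ and $\ell=6$, raised in~\cite{Wang}, are not
reached by our proof, since its return to $T_{k-1}$ takes at least
four steps. Proposition~\ref{prop:quarter} suggests a value for the
second of them.

\begin{problem}
Is $\gamma(Z_4)=1/3$? Is $\gamma(Z_6)=\gamma(Z_{18})=1/4$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CN}
A.~Czygrinow and B.~Nagle,
A note on codegree problems for hypergraphs,
\emph{Bull. Inst. Combin. Appl.} \textbf{32} (2001), 63--69.

\bibitem{DJ}
L.~DeBiasio and T.~Jiang,
On the co-degree threshold for the Fano plane,
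\emph{European J. Combin.} \textbf{36} (2014), 151--158.

\bibitem{FPVV}
V.~Falgas-Ravry, O.~Pikhurko, E.~Vaughan and J.~Volec,
The codegree threshold of $K_4^-$,
\emph{J. Lond. Math. Soc.} \textbf{107} (2023), 1660--1691.

\bibitem{MubayiFano}
D.~Mubayi,
The co-degree density of the Fano plane,
\emph{J. Combin. Theory Ser. B} \textbf{95} (2005), 333--337.

\bibitem{MZ}
D.~Mubayi and Y.~Zhao,
Co-degree density of hypergraphs,
\emph{J. Combin. Theory Ser. A} \textbf{114} (2007), 1118--1132.

\bibitem{PSS}
S.~Piga, N.~Sanhueza-Matamala and M.~Schacht,
The codegree Tur\'an density of $3$-uniform tight cycles,
\arXiv{2408.02588}.

\bibitem{PS}
S.~Piga and B.~Sch\"ulke,
Hypergraphs with arbitrarily small codegree Tur\'an density,
\emph{Bull. Lond. Math. Soc.} \textbf{58} (2026), e70348.
\arXiv{2307.02876}.

\bibitem{Wang}
S.~Wang,
Exact codegree Tur\'an densities of even zycles,
preprint (2026). \arXiv{2611.12582}.

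\bibitem{WangTuran}
S.~Wang,
Exact Tur\'an densities of even zycles,
preprint (2026). \arXiv{2611.16654}.

\end{thebibliography}

\end{document}
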